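\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\diam}{diam}

\title[Branching random walks by ping-pong]
{A short proof of the growth and dimension formulas for branching random
walks on relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dussaule, Wang and Yang proved that the trace of a transient branching
random walk on a relatively hyperbolic group grows at the same rate
$\omega(r)$ as the Green function summed over spheres, and that its limit
set in the Bowditch boundary has dimension $\omega(r)/|\log\lambda|$.
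We give a short self-contained proof, including the critical case.
It rests on splitting each large sphere into boundedly many translates of
ping-pong sets, and uses no Ancona inequalities, transition points or
parabolic cosets. Below the critical value we also obtain the dimension of
the whole limit set in the Floyd boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group with identity $o$ and a fixed finite symmetric
generating set. Write $d$ for the word metric, $|x|=d(o,x)$, and $B_n$,
$S_n$ for the closed ball and the sphere of radius $n$ about $o$. Put
$v=\lim\frac1n\log\#B_n$. Let $\mu$ be a symmetric probability measure
whose support is finite and generates $\Gamma$. Put $p_j=\mu^{*j}$ and
\[
G_r(x)=\sum_{j\ge0}r^jp_j(x),\qquad
H_r(n)=\sum_{x\in S_n}G_r(x),\qquad
\omega(r)=\limsup_{n\to\infty}\frac1n\log H_r(n).
\]
Let $R$ be the radius of convergence of $G_r(o)$.

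Let $\nu$ be a probability measure on $\{1,2,\dots\}$ with mean
$r\in[1,R]$. The branching random walk starts with one particle at $o$.
Each particle has a $\nu$-distributed number of children, and each child
takes a $\mu$-step from the position of its parent, all independently.
The \emph{trace} $\cP\subset\Gamma$ is the set of sites ever occupied.
The \emph{limit set} $\Lambda$ in a boundary of $\Gamma$ is the set of
accumulation points of $\cP$ there.

\begin{theorem}[Dussaule--Wang--Yang {\cite[Theorems 1.1 and 1.2]{DWY}}]
\label{main}
Let $\Gamma$ be non-elementary relatively hyperbolic. Give its Bowditch
boundary the shortcut metric of parameter $\lambda\in[\lambda_0,1)$
\textup{(}see Section~\ref{inputs}\textup{)}. Let $1\le r\le R$.
\begin{enumerate}
\item[(i)] The function $\omega$ is continuous and strictly increasing on
$[1,R]$, with $\omega(1)=0$ and $\omega(R)\le v/2$.
\item[(ii)] Almost surely,
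$\limsup_n\frac1n\log\#(\cP\cap S_n)=\omega(r)$.
\item[(iii)] Almost surely, $\Hdim\Lambda=\omega(r)/|\log\lambda|$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Results of this kind are due to Liggett \cite{Li} and Hueter--Lalley
\cite{HL} for trees, to Candellero--Gilch--M\"uller \cite{CGM} for free
products (see also the correction in \cite[Section 5.2]{DWY}), and to
Sidoravicius--Wang--Xiang \cite{SWX} for hyperbolic groups, where (iii) was
obtained for $r<R$.

The only earlier proof of Theorem~\ref{main} that I know is that of
\cite{DWY}. Its lower bounds use the relative Ancona inequalities of
\cite{DG}, a three-point Green function estimate along transitional
geodesics, and a compactness theory for random finite measures. Its upper
bound on the dimension uses two further Green function estimates from
\cite{DG}, and a case analysis of how particles enter enlarged cones and
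neighbourhoods of parabolic cosets.

\subsection*{What is new}
The proof below replaces this machinery by three steps.
\begin{enumerate}
\item By compactness, every large sphere is a union of boundedly many
translates of ping-pong sets (Lemma~\ref{split}). This gives the bounds on
the Green function needed for (i).
\item Observing the process at equally spaced times on the semigroup
generated by one ping-pong set gives an ordinary Galton--Watson tree.
This proves both lower bounds at once, with no estimate of correlations
between different sites.
\item Cutting ancestral paths at their first and last visits to concentric
balls reduces the upper bound in (iii) to one excursion estimate
(Lemma~\ref{barrier}), which we prove in full.
\end{enumerate}
The argument also shows that $\frac1n\log\#(\cP\cap B_n)$ converges.
For $r<R$ it gives the dimension of the whole limit set in the Floyd
boundary (Theorem~\ref{extra}), which was left open in
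\cite[Remark 1.3]{DWY}. The separate results of \cite{DWY} on parabolic
gaps are neither used nor reproved.

\subsection*{Borrowed ideas}
Lemma~\ref{visible} is Karlsson's lemma \cite{Ka}. Large free semigroups
in the style of Bishop--Jones \cite{BJ} appear in \cite{Ya,Sk}. Embedded
Galton--Watson trees were used for trees and free products in
\cite{HL,CGM}. The bound \eqref{square} and the barrier method of
Lemma~\ref{barrier} are due to Gou\"ezel \cite{Go} for hyperbolic groups
and to Dussaule--Gekhtman \cite{DG} for Floyd metrics. The routine
arguments (monotonicity of $\omega$, first moments, truncation of $\nu$,
the zero--one law) are as in \cite{SWX,DWY}. No result of
\cite{DWY,DG,Go,SWX} is assumed.

\section{Standard facts}\label{inputs}

Put $D=\#B_1$, so that $\#B_n\le D^n$ for all real $n\ge0$. Put
$L=\max\{|x|:\mu(x)>0\}$.

\subsection*{The compactification}
The Floyd metric is the path metric on $\Gamma$ in which the Cayley edge
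$\{x,y\}$ has length $\lambda^{\min(|x|,|y|)}$. By Gerasimov \cite{Ge},
there is $\lambda_0<1$ such that for $\lambda\in[\lambda_0,1)$ the identity
of $\Gamma$ extends to a continuous equivariant surjection from the Floyd
completion onto the Bowditch compactification $X=\Gamma\sqcup\partial X$.
The \emph{shortcut metric} $\sigma$ is the largest pseudometric on $X$ for
which this map is $1$-Lipschitz. It is a metric inducing the topology of
$X$; see \cite[Section 2.2]{PY}.

Thus $(X,\sigma)$ is a compact metric space on which $\Gamma$ acts, and
$\Gamma$ is a dense set of isolated points of $X$. We use only the
following properties.
\begin{enumerate}
\item[(X1)] $\sigma(x,y)\le\lambda^{\min(|x|,|y|)}$ for adjacent
$x,y\in\Gamma$.
\item[(X2)] $\lambda^{|g|}\sigma(x,y)\le\sigma(gx,gy)\le
\lambda^{-|g|}\sigma(x,y)$ for $g\in\Gamma$ and $x,y\in X$.
\item[(X3)] $\Gamma$ is non-amenable and fixes no point of $X$.
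\item[(X4)] $\partial X$ is infinite, and all but countably many
$\xi\in\partial X$ are \emph{conical}: there are $g_n\in\Gamma$ and
$\xi_1\ne\xi_2$ such that $g_n\xi\to\xi_1$ and $g_n\zeta\to\xi_2$ for all
$\zeta\in\partial X\setminus\{\xi\}$.
\end{enumerate}
The first two follow from the definition, since translation by $g$ changes
Floyd lengths by a factor of at most $\lambda^{-|g|}$. Property (X3) holds
for every non-elementary convergence group \cite{Tu}. Property (X4) comes
from the definition of a non-elementary relatively hyperbolic group, the
exceptions being the countably many parabolic points \cite{Bo}. It is
needed only at the end of Section~\ref{upper}.

Summing (X1) along a geodesic gives
\begin{equation}\label{near}
\sigma(x,y)\le\frac{\lambda^{|x|-d(x,y)}}{1-\lambda}
\qquad(x,y\in\Gamma).
\end{equation}

\subsection*{The random walk}
The Markov operator has norm $1/R$ on $\ell^2(\Gamma)$, so
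$p_j(x)\le\|p_j\|_2\le R^{-j}$, and $G_r\in\ell^2(\Gamma)$ for $r<R$.
Non-amenability gives $R>1$ (Kesten) and $G_R(o)<\infty$ (Guivarc'h); see
\cite[Corollary 12.5 and Theorem 7.8]{Wo}.

The ratio $F_r(x)=G_r(x)/G_r(o)$ is the generating function of the hitting
time of $x$. It is positive and nondecreasing in $r$. Counting only those
paths to $xy$ that visit $x$ shows that $F_r$ is
\emph{supermultiplicative}: $F_r(xy)\ge F_r(x)F_r(y)$. Taking $y=x^{-1}$
and using symmetry gives $F_r\le1$, so $G_r(x)\le G_R(o)$. Also
$\omega(r)\ge0$ for $r\ge 1$, because $\sum_nH_r(n)=\sum_jr^j=\infty$.

The expected number of particles whose ancestral path is
$(o=x_0,x_1,\dots,x_j)$ equals $r^j\prod_{i<j}\mu(x_i^{-1}x_{i+1})$.
So the expected number of particles ever at $x$ is $G_r(x)<\infty$, and
$\cP$ is almost surely infinite. For $s>\omega(r)$ we get
$\E\sum_{x\in\cP}e^{-s|x|}\le\sum_nH_r(n)e^{-sn}<\infty$. Hence
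\begin{equation}\label{first}
\limsup_{n\to\infty}\frac1n\log\#(\cP\cap B_n)\le\omega(r)
\qquad\text{almost surely.}
\end{equation}

\section{Splitting spheres into ping-pong sets}\label{geometry}

\begin{lemma}\label{visible}
There are $C,b>0$ and numbers $\kappa(t)\ge0$, for $0<t\le1$, with
$\#B_{\kappa(t)}\le Ct^{-b}$, such that every word geodesic between points
$x,y\in\Gamma$ with $\sigma(x,y)>t$ meets $B_{\kappa(t)}$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of the geodesic with $m=|z|$ minimal. A vertex of the
geodesic at distance $j$ from $z$ has length at least
$\max(m,j-m)\ge(m+j)/3$. By (X1),
\[
t<2\sum_{j\ge0}\lambda^{(m+j)/3}=C_1\lambda^{m/3},\qquad
C_1=\frac2{1-\lambda^{1/3}}.
\]
Take $\kappa(t)=3\log(C_1/t)/|\log\lambda|$ and use
$\#B_{\kappa(t)}\le D^{\kappa(t)}$.
\end{proof}

For $g\in\Gamma$ and $0<t\le1$, the \emph{shadow} of $g$ is the open set
\[
O_t(g)=\{z\in X:\ \sigma(g^{-1},g^{-1}z)>t\}.
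\]

\begin{lemma}\label{shadow}
\textup{(a)} There is $C_t$ such that $\sigma(g,z)\le C_t\lambda^{|g|}$
for all $g\in\Gamma$ and $z\in O_t(g)$.

\textup{(b)} If $|g|=|h|$ and $O_t(g)\cap O_t(h)\ne\emptyset$, then
$d(g,h)\le4\kappa(t)$.
\end{lemma}

\begin{proof}
Shadows are open and $\Gamma$ is dense, so in both parts it suffices to
consider points $z\in\Gamma$. Write $\kappa=\kappa(t)$ and fix a geodesic
from $o$ to $z\in O_t(g)$. By Lemma~\ref{visible}, translated by $g$, it
contains a vertex $g'$ with $d(g,g')\le\kappa$. Both $\sigma(g,g')$ and
$\sigma(g',z)$ are at most $\lambda^{|g|-\kappa}/(1-\lambda)$, the first
by \eqref{near} and the second by summing (X1) along the geodesic. This
proves (a). If also $z\in O_t(h)$, the same geodesic contains $h'$ with
$d(h,h')\le\kappa$. Then $d(g',h')=\bigl||g'|-|h'|\bigr|\le2\kappa$, which
proves (b).
\end{proof}

Call a finite set $A\subset\Gamma$ a \emph{ping-pong set} if there is a
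compact $K\subset X$ containing $A$ such that the sets $aK$, $a\in A$, are
pairwise disjoint subsets of $K$. Distinct words of the same length in the
alphabet $A$ then send $K$ to disjoint sets, so they have distinct products
in $\Gamma$.

\begin{lemma}\label{split}
There are a finite set $\Phi\subset\Gamma$ and integers $N_0,n_0\ge1$ such
that every sphere $S_n$ with $n\ge n_0$ is a union of at most $N_0$ sets
of the form $f^{-1}A$, with $f\in\Phi$ and $A$ a ping-pong set.
\end{lemma}

\begin{proof}
By (X3), for all $x,y\in X$ there is $f\in\Gamma$ with $fx\ne y$. By
compactness of $X^2$, there are a finite set $\Phi$ and $t\in(0,1]$ such
that
\[
\max_{f\in\Phi}\sigma(fx,y)>3t\qquad\text{for all }x,y\in X.
\]
Partition $X$ into finitely many cells of diameter at most $t$. Colour
$\Gamma$ greedily with $\#B_{4\kappa(t)}$ colours, so that distinct points
at word distance at most $4\kappa(t)$ have different colours. For each
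$g\in S_n$ choose $f\in\Phi$ with $\sigma(fg,g^{-1})>3t$. Classify $g$ by
this $f$, by the cell $U$ containing $fg$, and by the colour of $g$. The
number of classes is bounded independently of $n$.

Let $Y$ be one class, with data $f$ and $U$, and let
$K=\{y\in X:\sigma(y,U)\le t\}$. Then $fY\subset K$. For $g\in Y$ and
$y\in K$ we have $\sigma(fg,y)\le2t$, hence $\sigma(g^{-1},y)>t$. That is,
$gK\subset O_t(g)$. By Lemma~\ref{shadow}(b) and the colouring, the sets
$gK$, $g\in Y$, are pairwise disjoint, and therefore so are the sets $fgK$.
By Lemma~\ref{shadow}(a) and (X2), every point of $fgK$ lies within
$C_t\lambda^{n-|f|}$ of $fg\in U$. For large $n$ this is at most $t$, so
$fgK\subset K$. Thus $fY$ is a ping-pong set.
\end{proof}

Put $\ell=\max_{f\in\Phi}|f|$. Let $\varphi:\Gamma\to(0,\infty)$ be
supermultiplicative and let $n\ge n_0$. Taking the piece of $S_n$ with the
largest $\varphi$-sum, we find a ping-pong set $A\subset B_{n+\ell}$ with
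\begin{equation}\label{heavy}
\sum_{a\in A}\varphi(a)\ \ge\ \frac{\min_\Phi\varphi}{N_0}
\sum_{x\in S_n}\varphi(x).
\end{equation}

\begin{corollary}
There is $C$ such that, for all $n\ge n_0$ and $r\in[1,R]$,
\begin{gather}
\sum_{x\in S_n}G_R(x)^2\le C,\label{square}\\
H_r(n)\le Ce^{(n+\ell)\omega(r)}.\label{uniform}
\end{gather}
\end{corollary}

\begin{proof}
Words of equal length in $A$ have distinct products, so
$(\sum_A\varphi)^k\le\sum_\Gamma\varphi$ for all $k\ge1$. If $\varphi$ is
summable, the left side of \eqref{heavy} is therefore at most $1$.
For \eqref{square}, apply this to $\varphi=F_r^2$ with $1\le r<R$ and let
$r\uparrow R$. For \eqref{uniform}, apply it to
$\varphi(x)=F_r(x)e^{-s|x|}$ with $s>\omega(r)\ge0$ and let
$s\downarrow\omega(r)$. The constants are uniform because
$\min_\Phi F_r\ge\min_\Phi F_1>0$ and $G_r\le G_R(o)F_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
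Cauchy--Schwarz and \eqref{square} give $\omega(R)\le v/2$. Since
$H_1(n)\le\sum_j\min(1,D^nR^{-j})=O(n)$, we have $\omega(1)=0$. Since
$p_j(x)=0$ for $j<|x|/L$, we have $H_s(n)\le(s/r)^{n/L}H_r(n)$ for $s<r$,
so $\omega$ is strictly increasing.

Each $\log H_r(n)$ is a convex function of $\log r$, hence so is $\omega$.
Being finite and increasing, $\omega$ is therefore continuous on $[1,R)$.
Letting $r\uparrow R$ in \eqref{uniform} gives
$H_R(n)\le Ce^{(n+\ell)\omega(R-)}$, so $\omega(R)=\omega(R-)$.
\end{proof}

\section{The lower bounds}\label{lower}

Let $q_j(x)$ be the probability that some particle of generation $j$ is
at $x$.

\begin{lemma}\label{hit}
Let $1\le s<r$. There is $c>0$ such that for every finite $A\subset\Gamma$
there is $j$ with $\sum_{a\in A}q_j(a)\ge c\sum_{a\in A}G_s(a)$.
\end{lemma}

\begin{proof}
Keep only the first $J$ children of each particle, with $J$ so large that
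the new mean $u$ satisfies $s<u\le r$. Let $Z$ count the remaining
particles of generation $j$ at $x$, so $\E Z=u^jp_j(x)$. The expected
number of ordered pairs of these particles whose last common ancestor is in
generation $i<j$ is at most
\[
J^2\sum_z u^ip_i(z)\bigl(u^{j-i}p_{j-i}(z^{-1}x)\bigr)^2
\le J^2u^jp_j(x),
\]
because $u^kp_k\le(u/R)^k\le1$. Hence $\E Z^2\le(1+J^2j)\E Z$, and
\[
q_j(x)\ge\Prob(Z>0)\ge\frac{u^jp_j(x)}{1+J^2j}
\]
by Cauchy--Schwarz. Thus
$\sum_AG_s\le\sum_j(1+J^2j)(s/u)^j\sum_Aq_j$, and we can take
$1/c=\sum_j(1+J^2j)(s/u)^j$.
\end{proof}

\begin{proposition}\label{tree}
Let $r>1$ and $0<\alpha<\omega(r)$. Almost surely,
\[
\liminf_{n\to\infty}\frac1n\log\#(\cP\cap B_n)\ge\alpha
\qquad\text{and}\qquad
\Hdim\Lambda\ge\frac{\alpha}{|\log\lambda|}.
\]
\end{proposition}

\begin{proof}
By part (i), choose $s\in(1,r)$ with $\omega(s)>\alpha$. Apply
\eqref{heavy} with $\varphi=F_s$, and then Lemma~\ref{hit}. For every large
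$n$ this gives a ping-pong set $A\subset B_n$ and a time $j$ with
$\sum_Aq_j\ge c'H_s(n-\ell)$, where $c'>0$ does not depend on $n$. We can
therefore fix $n$, $A$ and $j$ with
\[
m:=\sum_{a\in A}q_j(a)>e^{\alpha n}>1.
\]
In particular $\#A\ge2$ and $j\ge1$. Let $K$ be the compact set associated
with $A$, and write $\bar w\in\Gamma$ for the product of a word $w$ in $A$.

\emph{The tree.} We define sets of words $T_k\subset A^k$, and for each
$w\in T_k$ a marked particle of generation $kj$ at $\bar w$. The set $T_0$
consists of the empty word, with the initial particle. For $w\in T_k$ and
$a\in A$, put $wa$ in $T_{k+1}$ if the particle marked by $w$ has a
descendant at $\bar wa$ exactly $j$ generations later, and mark the first
such descendant in lexicographic order. Distinct words of $T_k$ have
distinct products, so they mark distinct particles of the same generation.
Hence $T=\bigcup_kT_k$ is a Galton--Watson tree, with mean offspring $m$
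and at most $\#A$ children per vertex.

The martingale $m^{-k}\#T_k$ therefore converges almost surely and in
$L^2$ to a limit $W$ with $\E W=1$. Since
$\#(\cP\cap B_{nk})\ge\#T_k$, the first inequality holds on $\{W>0\}$.

\emph{The dimension of the tree} (cf.\ Hawkes \cite{Ha}). Let $\partial T$
be the set of infinite words all of whose prefixes lie in $T$. Declare two
such words to be at distance $\lambda^{nk}$ if their longest common prefix
has length $k$. Define a measure $\chi$ of mass $W$ on $\partial T$ by
giving the cylinder of $w$ the mass
\[
\chi[w]=\lim_{i\to\infty}m^{-i}\#\{w'\in T_i:\ w'\text{ extends }w\}.
\]
By the branching property,
$\E\sum_{w\in T_k}\chi[w]^2=m^{-k}\E W^2$. For $h=\alpha/|\log\lambda|$
it follows that
\[
\E\iint\operatorname{dist}^{-h}\,d\chi\,d\chi
\le\sum_{k\ge0}e^{\alpha nk}m^{-k}\,\E W^2<\infty.
\]
A metric space carrying a nonzero finite measure of finite $h$-energy has
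dimension at least $h$ \cite[Theorem 4.27]{MP}. So
$\Hdim\partial T\ge h$ almost surely on $\{W>0\}$.

\emph{From the tree to $\Lambda$.} Let
$\mathbf a=a_1a_2\cdots\in\partial T$ and put $x_k=a_1\cdots a_k\in\cP$.
These points are distinct, because $\#A\ge2$ makes the sets $x_kK$ strictly
decreasing. Choose an accumulation point $\pi(\mathbf a)\in\Lambda$ of this
sequence. Since $A\subset K$, we have $x_i\in x_kK$ for $i>k$. Hence
$\pi(\mathbf a)\in x_kK$ for all $k$.

If $\mathbf a$ and $\mathbf a'$ have longest common prefix $w$, of length
$k$, their images lie in $\bar waK$ and $\bar wa'K$ for some $a\ne a'$.
By (X2),
\[
\sigma\bigl(\pi(\mathbf a),\pi(\mathbf a')\bigr)\ge
\lambda^{nk}\min_{a\ne a'}\sigma(aK,a'K),
\]
and the minimum is positive. So $\pi$ is injective with Lipschitz inverse,
and $\Hdim\Lambda\ge\Hdim\partial T$.

\emph{Probability one.} Both inequalities persist when $\cP$ is enlarged or
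translated (for the second, use (X2)). So they hold almost surely on the
event that $W>0$ for the process descended from at least one particle. The
particles of a generation start independent copies of the process, their
number tends to infinity because $r>1$, and $\Prob(W>0)>0$. This event
therefore has probability one.
\end{proof}

Let $\alpha\uparrow\omega(r)$ along a sequence. We obtain the lower bound
in (iii) and, with \eqref{first}, that
$\frac1n\log\#(\cP\cap B_n)\to\omega(r)$ almost surely. Both statements
also hold for $r=1$, by \eqref{first} and $\omega(1)=0$. An infinite subset
of $\Gamma$ has the same upper exponential growth rate in spheres as in
balls. This proves Theorem~\ref{main}(ii).

\section{The upper bound on the dimension}\label{upper}

A \emph{path} is a sequence $(x_0,\dots,x_n)$ in $\Gamma$ whose
\emph{weight} $R^n\prod_{j<n}\mu(x_j^{-1}x_{j+1})$ is positive. The paths
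from $x$ to $y$ have total weight $G(x,y):=G_R(x^{-1}y)$. By \eqref{near},
every step of a path satisfies
\begin{equation}\label{step}
\sigma(x_j,x_{j+1})\le C_0\lambda^{|x_j|},\qquad
C_0=\lambda^{-L}/(1-\lambda).
\end{equation}
A \emph{$k$-excursion} is a path with both endpoints in $B_k$, all of whose
points $z$ satisfy $|z|\ge k-L$. It is \emph{wide} if its endpoints are at
$\sigma$-distance greater than $k^{-2}$.

\begin{lemma}\label{barrier}
There is $\varepsilon>0$ such that, for all large $k$, the wide
$k$-excursions have total weight at most $\exp(-e^{\varepsilon k})$.
\end{lemma}

\begin{proof}
We show that a wide excursion crosses exponentially many strips, and that
each strip costs a constant factor. With $b$ from Lemma~\ref{visible},
choose $\varepsilon>0$ with $(b+2)\varepsilon<|\log\lambda|$. Put
$N=\lceil e^{\varepsilon k}\rceil$ and $\eta=1/(3Nk^2)$. Then
$\eta^{-b-2}\lambda^k\to0$. In particular, for large $k$ every step of a
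$k$-excursion has $\sigma$-length at most $\eta$.

Fix $x,y\in B_k$ with $\sigma(x,y)>k^{-2}=3N\eta$. For $1\le i\le N$ put
\begin{gather*}
Y_i=\{z\in\Gamma:\ |z|\ge k-L,\ \
(3i-3)\eta\le\sigma(x,z)<(3i-1)\eta\},\\
w_i(z)=C_0\eta^{-1}\lambda^{|z|}\mathbf 1_{Y_i}(z).
\end{gather*}
Consider a $k$-excursion $(x_j)$ from $x$ to $y$. Let $\tau_i$ be the first
time at which $\sigma(x,x_j)\ge(3i-1)\eta$. Let $I_i$ be the maximal
interval of times ending at $\tau_i-1$ during which the path is in $Y_i$.
At the start of $I_i$ we have $\sigma(x,x_j)\le(3i-2)\eta$, so the steps
taken from times in $I_i$ have total $\sigma$-length at least $\eta$.
By \eqref{step}, $\sum_{j\in I_i}w_i(x_j)\ge1$. The intervals
$I_1,\dots,I_N$ are disjoint and occur in this order. Therefore
\[
1\le\sum_{j_1<\dots<j_N}w_1(x_{j_1})\cdots w_N(x_{j_N}).
\]
Multiply by the weight of the path, cut it at the times $j_i$, and sum over
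paths. The total weight of $k$-excursions from $x$ to $y$ is then at most
\begin{equation}\label{chain}
\sum_{z_1,\dots,z_N}G(x,z_1)w_1(z_1)G(z_1,z_2)\cdots w_N(z_N)G(z_N,y)
\ \le\ \prod_{i=0}^N\|M_i\|.
\end{equation}
Here $w_0=\mathbf 1_{\{x\}}$, $w_{N+1}=\mathbf 1_{\{y\}}$,
\[
M_i(z,z')=w_i(z)^{1/2}\,G(z,z')\,w_{i+1}(z')^{1/2},
\]
and $\|M\|^2=\sum_{z,z'}M(z,z')^2$. The inequality in \eqref{chain} is
Cauchy--Schwarz, since the left side is the $(x,y)$ entry of
$M_0\cdots M_N$.

By \eqref{square},
$Q:=\sum_{g\in\Gamma}(|g|+1)\lambda^{|g|/2}G_R(g)^2$ is finite. Since
$|z|\ge d(x,z)-k$, and likewise for $y$, we have
$\|M_0\|^2,\|M_N\|^2\le C_0Q\eta^{-1}\lambda^{-k}=e^{O(k)}$.

Now let $1\le i<N$. Fix $g\in\Gamma$ and a geodesic $[o,g]$, and consider
the pairs $(z,z')\in Y_i\times Y_{i+1}$ with $z'=zg$. Each has
$\sigma(z,z')>\eta$, so the geodesic $z[o,g]$ meets $B_{\kappa(\eta)}$ by
Lemma~\ref{visible}. This leaves at most
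$(|g|+1)\#B_{\kappa(\eta)}\le C(|g|+1)\eta^{-b}$ choices of $z$. Each pair
also satisfies
\[
|z|+|z'|\ge\max\bigl(|g|,\,2(k-L)\bigr)\ge|g|/2+k-L.
\]
Summing over $g$ gives
$\|M_i\|^2\le CC_0^2Q\,\eta^{-b-2}\lambda^{k-L}$, which is at most
$e^{-4}$ for large $k$.

Summing \eqref{chain} over the at most $D^{2k}$ pairs $(x,y)$ now gives at
most $e^{O(k)}e^{-2(N-1)}$, which is less than $e^{-N}$ for large $k$.
\end{proof}

\begin{proposition}\label{track}
Put $\beta=2/\varepsilon$. Almost surely, for every $t\in(0,1]$ and all but
finitely many $g\in\Gamma$,
\[
O_t(g)\cap\Lambda\ne\emptyset\quad\Longrightarrow\quad
d(g,\cP)\le\beta\log|g|.
\]
\end{proposition}

\begin{proof}
Call $(g,k)$ \emph{bad} if the ancestral path of some particle ends with
$g\gamma$, where $\gamma$ is a wide $k$-excursion. For a given $\gamma$,
the expected number of such particles is at most $G_R(o)$ times the weight
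of $\gamma$, because $r\le R$ and $G_r\le G_R(o)$. So for large $k$ the
pair $(g,k)$ is bad with probability at most
$G_R(o)\exp(-e^{\varepsilon k})$. Since
\[
\sum_kD^{\exp(\varepsilon k/2)}\exp(-e^{\varepsilon k})<\infty,
\]
the Borel--Cantelli lemma gives, almost surely, a $k_0$ such that no pair
with $k\ge k_0$ and $|g|\le e^{\varepsilon k/2}$ is bad.

Suppose that $d(g,\cP)>\beta\log|g|\ge\max(k_0,4/t)$, and let $z\in\cP$.
Translate the ancestral path of a particle at $z$ by $g^{-1}$. This gives a
path from $g^{-1}$ to $g^{-1}z$ whose word distance $m$ from $o$ is at
least $d(g,\cP)$. No pair $(g,k)$ with $k\ge m$ is bad, so no subpath is a
wide $k$-excursion with $k\ge m$.

Cut the path at its first and last visits to $B_k$, for every $k\ge m$.
The middle piece is an $m$-excursion. For $k>m$, the piece between the
first visits to $B_k$ and to $B_{k-1}$ is a single point or a
$k$-excursion. So is the piece between the last visits to $B_{k-1}$ and to
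$B_k$. These pieces exhaust the path, and therefore
\[
\sigma(g^{-1},g^{-1}z)\le2\sum_{k\ge m}k^{-2}\le4/m\le t.
\]
Thus the open set $O_t(g)$ misses $\cP$, and hence misses $\Lambda$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}\textup{(iii)}]
Work on the almost sure event where \eqref{first} and
Proposition~\ref{track} hold, and fix $t\in(0,1]$. For large $n$, the
number of $g\in S_n$ whose shadow $O_t(g)$ meets $\Lambda$ is at most
\[
\#(\cP\cap B_{n+\beta\log n})\,D^{\beta\log n}\le e^{(\omega(r)+o(1))n}.
\]
These shadows have diameter at most $2C_t\lambda^n$. So for
$h>\omega(r)/|\log\lambda|$, the sum of $(\diam O_t(g))^h$ over all $g$
whose shadow meets $\Lambda$ is finite. Consequently
\[
\Lambda_t=\{\xi\in\Lambda:\ \xi\in O_t(g)\text{ for infinitely many }g\}
\]
has dimension at most $\omega(r)/|\log\lambda|$. By (X4), it remains to
show that each conical $\xi\in\Lambda$ lies in $\Lambda_t$ for some
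rational $t$.

Take $g_n,\xi_1,\xi_2$ as in (X4). Then $|g_n|\to\infty$, since no single
element can send all of $\partial X\setminus\{\xi\}$ to $\xi_2$. Pass to a
subsequence with $g_n^{-1}\to\zeta_0$. Choose
$\zeta\in\partial X\setminus\{\xi,\zeta_0\}$ and a positive rational
$t<\min(1,\sigma(\zeta_0,\zeta),\sigma(\xi_1,\xi_2))$. For large $n$ we
have $g_n\zeta\in O_t(g_n)$, so $g_n\to\xi_2$ by Lemma~\ref{shadow}(a).
Hence $\sigma(g_n,g_n\xi)>t$ for large $n$, that is,
$\xi\in O_t(g_n^{-1})$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two other boundaries}

Sections~\ref{geometry} and~\ref{lower} do not use (X4), so they apply to
other compactifications. Part (b) below is \cite[Theorem 1.4]{DWY}. For
relatively hyperbolic groups, \cite{DWY} obtains the formula in (a) under
additional assumptions on the parabolic subgroups. We make no claim about
the whole Floyd limit set at $r=R$.

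\begin{theorem}\label{extra}
Almost surely $\Hdim\Lambda=\omega(r)/|\log\lambda|$ in each of the
following cases.
\begin{enumerate}
\item[(a)] The Floyd boundary of $\Gamma$ with parameter
$\lambda\in(0,1)$ is infinite, $\Lambda$ is the limit set in it, $\sigma$
is the Floyd metric, and $1\le r<R$.
\item[(b)] The group $\Gamma$ has infinitely many ends, $\Lambda$ is the
limit set in the space of ends, $\lambda\in(0,1)$, and $1\le r\le R$. Here
$\sigma(x,y)=\lambda^n$ for $x\ne y$, where $n\ge0$ is least such that $x$
and $y$ do not lie in a common component of the complement of $B_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both compactifications (X1) and (X2) follow from the definition of
$\sigma$. Both actions are non-elementary convergence actions, so (X3)
holds \cite{Ka,Tu}. Proposition~\ref{tree} gives the lower bound.

For the upper bound, let $n>L$ and $z\in\cP\setminus B_n$. Let $x$ be the
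last point in $B_n$ on the ancestral path of a particle at $z$. From $x$
onwards, this path stays outside $B_{n-L}$.

In case (b), $\sigma$ is an ultrametric, so \eqref{step} gives
$\sigma(x,z)\le C_0\lambda^{n-L}$.

In case (a), choose $\delta>0$ with $D^\delta r<R$. The expected number of
particles of generation $j$ in $B_{\delta j}$ is at most
$(D^\delta r/R)^j$, which is summable. So almost surely there is a random
$C$ such that, for all $k\ge1$, every particle in $B_k$ has generation less
than $Ck$. Each ancestral path thus visits $S_k$ at most $Ck+1$ times, and
\eqref{step} gives
\[
\sigma(x,z)\le C_0\sum_{k>n-L}(Ck+1)\lambda^k=O(n\lambda^n).
\]

In both cases $\Lambda$ is covered by closed balls of radius
$O(n\lambda^n)$ centred at the points of $\cP\cap B_n$. Now apply
\eqref{first}.
\end{proof}

\end{document}
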